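\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\spe}{{\rm sp}}

\begin{document}

\title[Hard Lefschetz and rational points]{Hard Lefschetz and rational points\\
on the reduction of a regular model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault proved that if the cohomology in positive degrees of a smooth projective
variety over a local field has coniveau $1$, then the special fibre of any regular
projective model has $1$ modulo $q$ rational points, where $q$ is the order of the
residue field. We give a short proof, in equal and unequal characteristic, which
stays on the given model. It needs no alteration, no semi-stable reduction, no
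computation of nearby cycles and no integrality theorem over local fields. Instead,
the hard Lefschetz theorem carries the relevant classes to the reduction of a divisor,
in a degree where Deligne's theorem over finite fields gives the divisibility.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite field with $q$ elements. A geometrically connected projective
$k$-scheme has $1$ modulo $q$ rational points as soon as $q$ divides all Frobenius
eigenvalues on its cohomology in positive degrees. For smooth varieties with trivial
Chow group of $0$-cycles, Esnault \cite{E1} derived this divisibility from the fact
that the cohomology is supported on a divisor. Fakhruddin and Rajan \cite{FR} extended
the congruence to the singular fibres of a family with smooth total space, again under
a hypothesis on $0$-cycles. Our subject is the main theorem of \cite{E2}, in which the
hypothesis is purely cohomological and the base may have unequal characteristic.

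Let $K$ be a local field with valuation ring $R$ and residue field $k$, and let
$\ell\nmid q$ be a prime. We write $H^m(-)$ for \'etale cohomology with coefficients in
$\Q_\ell$. A bar denotes base change to an algebraic closure $\bar K$ or $\bar k$.
Throughout, $V$ is a smooth, projective, absolutely irreducible $K$-variety of dimension
$n$, and $X$ is a \emph{model} of $V$, that is, a flat projective $R$-scheme with
generic fibre $V$. Its special fibre is $Y$. The group $H^m(\bar V)$ has
\emph{coniveau $1$} if every element of it restricts to zero in $H^m(\bar U)$ for some
nonempty open $U\subset V$.

\begin{thm}[{Esnault \cite[Th.~1.1]{E2}}]\label{main}
Suppose that $X$ is regular and that $H^m(\bar V)$ has coniveau $1$ for every $m\ge1$.
Then $|Y(k)|\equiv 1 \pmod q$.
\end{thm}

The proof in \cite{E2} goes through an integrality theorem for liftings of Frobenius
acting on the cohomology of arbitrary smooth projective $K$-varieties. That generality
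is needed because the theorem is applied to the strata of a divisor supporting the
cohomology, and these come with no regular model. It is obtained from de Jong's
alterations \cite{dJ} and the weight spectral sequence of Rapoport and Zink \cite{RZ}.
Deligne and Esnault \cite{DE} gave a second proof of the integrality theorem, by
d\'evissage to sheaves on curves, semi-stable reduction and Picard--Lefschetz theory,
and Zheng \cite{Z} extended it to the six operations and nearby cycles. The later
results on nonregular models \cite{E3}, \cite{EX} rest on it as well. When $K$ has
characteristic $0$, Berthelot, Esnault and R\"ulling \cite{BER} obtain the congruence
from the weaker assumption that $H^m(V,\mathcal O_V)=0$ for $m\ge1$, by a much longer
$p$-adic argument.

We show that the integrality theorem over $K$ can be bypassed. Let
$F\in{\rm Gal}(\bar k/k)$ be the geometric Frobenius. Call a finite dimensional
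$\Q_\ell$-vector space with an action of $F$ \emph{integral} if the eigenvalues lie in
the ring $\bar\Z$ of algebraic integers, and \emph{divisible} if they lie in $q\bar\Z$.
Both properties pass to subquotients and extensions. The Tate twist $(-1)$ multiplies
eigenvalues by $q$, so it turns integral spaces into divisible ones. We treat separately
the kernel and the image of the specialization map
$\spe\colon H^m(\bar Y)\to H^m(\bar V)$. Each uses one of the two hypotheses of
Theorem~\ref{main}.

\begin{thm}\label{ker}
If $X$ is regular, then the kernel of $\spe$ is divisible in every degree.
\end{thm}

\begin{thm}\label{im}
If $m\ge1$ and $H^m(\bar V)$ has coniveau $1$, then the image of $\spe$ in
$H^m(\bar V)$ is divisible.
\end{thm}

The main idea is in the proof of Theorem~\ref{im}, and is easiest to see for $m=n$. By
Poincar\'e duality, the coniveau condition says that $H^n(\bar V)$ injects into
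$H^n(\bar D)$ for some divisor $D$. A class on $\bar Y$ which survives on $\bar V$
therefore survives on the reduction of $D$. This reduction has dimension $n-1$, and over
a finite field the cohomology in degrees above the dimension is divisible, whatever the
singularities. So there is no need to improve $D$ or its model. For $m<n$ one first
multiplies by a power of the hyperplane class.

Both statements also follow from the results of \cite{E2}; our contribution is the way
they are proved. From \cite{E2} we keep the two exact sequences \eqref{loc} and
\eqref{hs} over the maximal unramified extension, and the use of purity.
Lemma~\ref{supp} is a case of \cite[Th.~2.1]{E2}, which we reprove. Lemma~\ref{inertia}
is a form of the familiar fact that the monodromy operator shifts Frobenius eigenvalues
by a factor $q$ (compare \cite[1.6--1.8]{D2}). Lemma~\ref{detect} is a standard
reformulation of the coniveau condition. I know of no earlier application of it to the
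specialization map.

Besides proper base change, Poincar\'e duality and the trace formula, we use three
general theorems.

\begin{itemize}
\item[(D)] \emph{Deligne's theorem over finite fields} \cite[Cor.~5.5.3]{D1}. Let $Z$ be
a projective $k$-scheme of dimension $\le d$, and let $\alpha$ be an eigenvalue of $F$
on $H^i(\bar Z)$. Then $\alpha$ and $q^d/\alpha$ lie in $\bar\Z$. If $i\ge d$, then
$\alpha\in q^{i-d}\bar\Z$.

\item[(P)] \emph{Gabber's purity theorem} \cite[Th.~2.1.1]{Fu}. Let $Z\subset P$ be a
closed immersion of pure codimension $c$ of regular noetherian $\Z[1/\ell]$-schemes.
For every closed $T\subset Z$, the Gysin map $H^i_T(Z)\to H^{i+2c}_T(P)(c)$ is an
isomorphism.

\item[(L)] \emph{Hard Lefschetz} \cite[Th.~4.1.1]{D2}. If $h$ is the class of an ample
line bundle on $V$ and $m\le n$, then cup product with $h^{n-m}$ is an isomorphism
$H^m(\bar V)\to H^{2n-m}(\bar V)(n-m)$.
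\end{itemize}

\section{Classes which vanish on the geometric generic fibre}

Let $K^u\subset\bar K$ be the maximal unramified extension of $K$, with valuation ring
$R^u$. A superscript $u$ denotes base change from $R$ to $R^u$. Let $G$ be the absolute
Galois group of $K$ and $I\subset G$ the inertia group. Proper base change identifies
$H^m(\bar Y)$ with $H^m(X^u)$, and $\spe$ is the composite of the pull-backs
\[
H^m(X^u)\to H^m(V^u)\to H^m(\bar V).
\]
The first of these belongs to the localization sequence
\begin{equation}\label{loc}
H^m_{\bar Y}(X^u)\to H^m(\bar Y)\to H^m(V^u)\to H^{m+1}_{\bar Y}(X^u).
\end{equation}

To describe the second, recall that $I$ is an extension of $\Z_\ell(1)$ by a group $I'$
of pro-order prime to $\ell$. Let $\tau$ be a topological generator of $\Z_\ell(1)$. For
a finite dimensional continuous $\Q_\ell$-representation $M$ of $G$, the cohomology
$H^*(I,M)$ is computed by the two-term complex $\tau-1\colon M^{I'}\to M^{I'}$. In
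particular
\begin{equation}\label{dim}
\dim H^1(I,M)=\dim M^I,
\end{equation}
and the Hochschild--Serre spectral sequence reduces to
\begin{equation}\label{hs}
0\to H^1(I,H^{m-1}(\bar V))\to H^m(V^u)\to H^m(\bar V)^I\to0.
\end{equation}
The sequences \eqref{loc} and \eqref{hs} are $F$-equivariant. With coefficients
$\Z/\ell^\nu$ all their terms are finite, so passing to the $\ell$-adic limit preserves
exactness.

\begin{lem}\label{supp}
If $X$ is regular, then $H^m_{\bar Y}(X^u)$ is divisible for all $m$.
\end{lem}

\begin{proof}
Embed $X$ in $\PP^N_R$ and put $c=N-n$. Both $X^u$ and $\PP^N_{\bar k}$ are regular
closed subschemes of $\PP^N_{R^u}$ containing $\bar Y$, of codimensions $c$ and $1$.
Apply (P) to each of them, and then Poincar\'e duality on $\PP^N_{\bar k}$:
\begin{align*}
H^m_{\bar Y}(X^u)
&\cong H^{m+2c}_{\bar Y}(\PP^N_{R^u})(c)
 \cong H^{m+2c-2}_{\bar Y}(\PP^N_{\bar k})(c-1)\\
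&\cong H^{2n+2-m}(\bar Y)^\vee(-n-1).
\end{align*}
These isomorphisms are canonical, hence $F$-equivariant. The eigenvalues on the last
space are the numbers $q\cdot q^n/\alpha$, where $\alpha$ is an eigenvalue on
$H^{2n+2-m}(\bar Y)$. As $\dim Y=n$, they lie in $q\bar\Z$ by (D).
\end{proof}

\begin{lem}\label{inertia}
Let $M$ be a finite dimensional continuous $\Q_\ell$-representation of $G$. If $M^I$ is
integral, then $H^1(I,M)$ is divisible.
\end{lem}

\begin{proof}
We argue by induction on $\dim M$. If $M^I=0$, then $H^1(I,M)=0$ by \eqref{dim}.
Otherwise $M'=M/M^I$ has smaller dimension. Since
$H^1(I,M^I)={\rm Hom}(\Z_\ell(1),M^I)=M^I(-1)$, the long exact cohomology sequence of
$0\to M^I\to M\to M'\to0$ gives an $F$-equivariant exact sequence
\[
0\to (M')^I\to M^I(-1)\to H^1(I,M)\to H^1(I,M').
\]
The space $M^I(-1)$ is divisible. Hence $(M')^I$ is integral, and $H^1(I,M')$ is
divisible by induction. So $H^1(I,M)$ lies between two divisible spaces.
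\end{proof}

\begin{proof}[Proof of Theorem \ref{ker}]
By (D), Lemma~\ref{supp} and \eqref{loc}, the space $H^{m-1}(V^u)$ is integral. By
\eqref{hs}, so is its quotient $H^{m-1}(\bar V)^I$. Lemma~\ref{inertia} shows that
$H^1(I,H^{m-1}(\bar V))$ is divisible. This space is the kernel of
$H^m(V^u)\to H^m(\bar V)$. The kernel of $H^m(\bar Y)\to H^m(V^u)$ is divisible too, by
\eqref{loc} and Lemma~\ref{supp}. Hence the composite $\spe$ has divisible kernel.
\end{proof}

\section{Classes which survive on the geometric generic fibre}

In this section $X$ need not be regular. Let $h\in H^2(X^u)(1)$ be the class of an ample
line bundle on $X$. It is fixed by $F$. Its pull-back to $\bar V$ is also written $h$.

\begin{lem}\label{detect}
Suppose that $1\le m\le n$ and that $H^m(\bar V)$ has coniveau $1$. Then there is a
reduced closed subscheme $D\subset V$ of dimension $\le n-1$ for which the map
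\[
\lambda\colon H^m(\bar V)\to H^{2n-m}(\bar D)(n-m),\qquad
a\mapsto (h^{n-m}\cup a)|_{\bar D},
\]
is injective.
\end{lem}

\begin{proof}
As $H^m(\bar V)$ is finite dimensional and $V$ is irreducible, there is one nonempty
open $U\subset V$ such that $H^m(\bar V)\to H^m(\bar U)$ is zero. Put $D=V\setminus U$.
In the exact sequence
\[
H^{2n-m}_c(\bar U)\to H^{2n-m}(\bar V)\to H^{2n-m}(\bar D),
\]
the first arrow is, up to a twist, the Poincar\'e dual of that restriction map. It is
therefore zero, and the second arrow is injective. Now apply (L).
\end{proof}

\begin{proof}[Proof of Theorem \ref{im}]
If $m>n$, then $H^m(\bar Y)$ itself is divisible by (D). Assume $1\le m\le n$, and
choose $D$ as in Lemma~\ref{detect}. Let $A$ be the closure of $D$ in $X$, with its
reduced structure. It is flat and projective over $R$ with generic fibre $D$, so its
special fibre $E$ has dimension $\le n-1$. The $F$-equivariant map
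$\rho(a)=(h^{n-m}\cup a)|_{A^u}$ fits into a commutative square
\[
\begin{CD}
H^m(X^u) @>{\rho}>> H^{2n-m}(A^u)(n-m)\\
@V{\spe}VV @VVV\\
H^m(\bar V) @>{\lambda}>> H^{2n-m}(\bar D)(n-m).
\end{CD}
\]
Since $\lambda$ is injective, $\ker\rho\subset\ker\spe$. So the image of $\spe$ is a
quotient of the image of $\rho$. By proper base change for $A$, it is thus a subquotient
of
\[
H^{2n-m}(\bar E)(n-m).
\]
By (D), with $i=2n-m$ and $d=n-1$, the eigenvalues on $H^{2n-m}(\bar E)$ lie in
$q^{n-m+1}\bar\Z$. The twist divides them by $q^{n-m}$, which leaves them in $q\bar\Z$.
\end{proof}

\section{The congruence and its consequences}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{ker} and \ref{im}, $H^m(\bar Y)$ is divisible for every $m\ge1$. The
scheme $V^u$ is connected, and it is dense in $X^u$ by flatness. Hence
$H^0(\bar Y)=H^0(X^u)=\Q_\ell$, with trivial action of $F$. The trace formula \cite{Gr}
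now gives
\[
|Y(k)|-1=\sum_{m\ge1}(-1)^m\,{\rm Tr}\bigl(F\mid H^m(\bar Y)\bigr)
\in\Z\cap q\bar\Z=q\Z. \qedhere
\]
\end{proof}

The same computation with $F^r$ gives $|Y(k')|\equiv1\pmod{q^r}$ for the extension
$k'/k$ of degree $r$. The applications in \cite{E2} to varieties with trivial Chow group
of $0$-cycles (Cor.~1.2 there) and to surfaces in characteristic $0$ with
$H^1(V,\mathcal O_V)=H^2(V,\mathcal O_V)=0$ (Th.~1.3 there) are obtained by checking the
coniveau hypothesis of Theorem~\ref{main}. So they too are independent of the
integrality theorem over $K$.

\section{Remarks}

\noindent 5.1.
Regularity enters only through Lemma~\ref{supp}, and the coniveau hypothesis only
through Lemma~\ref{detect}. Regularity cannot be omitted: Esnault and Xu
\cite[Th.~1.2]{EX} construct normal models of $\PP^2$ which violate the congruence.
Theorem~\ref{im} holds for every model, so such a failure always comes from the kernel
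of $\spe$.

\medskip\noindent 5.2.
The theorems (D) and (P) are also used in \cite{E2}. The one input we add is (L). It
concerns $\bar V$ alone, involves neither a model nor the Galois action, and is needed
only for $0<m<n$. If $K$ has characteristic $0$, it reduces to the classical theorem
for complex projective manifolds. In positive characteristic it is due to Deligne and
rests on his theory of weights.

\medskip\noindent 5.3.
We have neither used nor reproved the integrality theorems \cite[Th.~1.5]{E2} and
\cite{DE}, which apply to varieties with no given regular model. In particular we assert
nothing about the eigenvalues on the whole of $H^*(\bar D)$. The only part of that
cohomology which matters for counting points on $Y$ is the part coming from $E$.

\end{document}
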